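\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hardy uncertainty principle in general magnetic fields]{The sharp Hardy uncertainty principle for Schr\"odinger evolutions in general magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Hardy uncertainty principle for electromagnetic Schr\"odinger equations in every dimension, with no assumption on the kernel of the magnetic field $B$. If $b=\limsup_{|x|\to\infty}|x^tB|/|x|<\pi$, a solution with gaussian decay of widths $\beta$ and $\alpha$ at times $0$ and $1$ vanishes when $\alpha\beta<4\sin b/b$, and uniform fields attain this constant. We also obtain the optimal gaussian profile at intermediate times, and treat time-dependent fields for solutions of finite energy. An example shows that the principle fails for general bounded time-dependent potentials.
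\end{abstract}

\maketitle

\section{Introduction}

We study how fast a nonzero solution of
\begin{equation}\label{eq:main}
\partial_tu=i(\Delta_A+W+V)u\qquad\text{in }\Omega:=\R^n\times[0,1]
\end{equation}
can decay at both times $t=0$ and $t=1$. Here
\begin{align*}
&\Delta_A:=\nabla_A^2,\qquad \nabla_A:=\nabla-iA,\qquad A\in C^1(\Omega;\R^n),\\
&W\in C^1(\Omega;\R),\qquad V\in L^\infty(\Omega;\C).
\end{align*}
The potentials $A$ and $W$ may be unbounded. Solutions belong to $C([0,1];L^2(\R^n))$ and satisfy the equation in the sense of distributions. Decay is measured by the condition
\begin{equation}\label{eq:decay}
\big\|e^{|x|^2/\beta^2}u(0)\big\|_{L^2}+\big\|e^{|x|^2/\alpha^2}u(1)\big\|_{L^2}<\infty,\qquad \alpha,\beta>0 .
\end{equation}

The question comes from the \emph{Hardy uncertainty principle}, whose $L^2$ form reads
\[
e^{|x|^2/\beta^2}f\in L^2,\quad e^{4|\xi|^2/\alpha^2}\hat f\in L^2,\quad \alpha\beta\le4\quad\Longrightarrow\quad f\equiv0 .
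\]
Up to a dilation and two quadratic phases, $e^{i\Delta}$ is the Fourier transform. Thus a free solution satisfying \eqref{eq:decay} with $\alpha\beta\le 4$ is zero; see the survey \cite{FM}.

Escauriaza, Kenig, Ponce and Vega \cite{EKPV1,EKPV2} found a real variable approach, based on logarithmic convexity. For $A=0$, $W=0$ they proved that \eqref{eq:decay} with $\alpha\beta<4$ implies $u\equiv0$, and that this can fail for $\alpha\beta=4$. Their endpoint potential is complex; real ones were recently found by Fu and Sun \cite{FS}. The uniqueness theorem of \cite{EKPV2} requires more than boundedness of $V$. Either $V$ is a real time-independent function plus a term with gaussian decay, or $\|V\|_{L^1_tL^\infty(|x|>R)}\to0$ as $R\to\infty$.

We begin by showing that some requirement of this kind is necessary. We write $\jx=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{thm:example}
Let $n\ge1$ and $N\in\N$. There are $V\in L^\infty(\R^n\times[-1,1];\C)$ and a solution $u\not\equiv0$ of $\partial_tu=i(\Delta+V)u$ such that
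\[
\jx^Nu,\ \jx^N\nabla u\in C([-1,1];L^2(\R^n)),
\]
and both $u(-1)$ and $u(1)$ have compact support.
\end{theorem}

\begin{remark}
The potential turns an outgoing wave into an incoming one. As in Meshkov's elliptic example \cite{M}, we build $u$ first and define $V$ as a quotient, so the difficulty lies at the zeros of $u$. We know of no earlier example with the properties in Theorem \ref{thm:example}.
\end{remark}

We turn to the magnetic problem. The magnetic and electric fields are
\[
B_{jl}=\partial_jA^l-\partial_lA^j,\qquad E=\nabla W-\partial_tA,
\]
and $x^tB$ is the vector with components $\sum_jx_jB_{jl}$. Barcel\'o, Fanelli, Guti\'errez, Ruiz and Vilela \cite{BFGRV} proved a uniqueness theorem in the range $\alpha\beta<2$. Cassano and Fanelli \cite[Theorem 1.3]{CF1} reached the sharp range $\alpha\beta<4$. They assume that $n\ge3$, that $W=0$, that $A$ is independent of time, that $x^tB$ is bounded, and that
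\begin{equation}\label{eq:xi}
\xi^tB(x)\equiv0\qquad\text{for some fixed unit vector }\xi .
\end{equation}
In the plane, \eqref{eq:xi} forces $B=0$. In \cite{CF2} they used changes of variables to add a harmonic oscillator, or an isotropic uniform field, of strength $b<\pi/2$. The threshold is then $4\sin b/b$. That paper asks whether \eqref{eq:xi} is necessary, and suggests that the restriction $b<\pi/2$ is technical. More recently Fanelli, Song, Wang, Zheng and Zhou \cite{FSWZZ}, who also allow variable metrics, replaced \eqref{eq:xi} by smallness of $\|\xi^tB\|_{L^\infty}$. They keep $x^tB$ bounded and obtain a range of $\alpha\beta$ below $2$. Without a condition on $\xi^tB$ they need decay faster than every gaussian.

Our main result removes \eqref{eq:xi}, lets $x^tB$ grow linearly, and gives the optimal constant. For $\kappa<\pi^2$ define $y$ and $\sigma$ by
\[
\ddot y+\kappa y=0,\qquad y(0)=0,\qquad \dot y(0)=1,\qquad \sigma:=y(1).
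\]
Then $y>0$ on $(0,1]$. We have $\sigma=1$ for $\kappa=0$, and $\sigma=\sin b/b$ for $\kappa=b^2$. Set also
\[
\nu(V):=\lim_{R\to\infty}\|V\|_{L^\infty(\{|x|>R\}\times[0,1])}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $u\in C([0,1];L^2(\R^n))$ satisfy \eqref{eq:main} and \eqref{eq:decay}. Assume that, for some $\kappa<\pi^2$ and $M\ge0$,
\begin{equation}\label{eq:K}
|x^tB|^2-2\,x\cdot E\le\kappa|x|^2+M\qquad\text{in }\Omega .
\end{equation}
Assume also one of the following two conditions.
\begin{enumerate}
\item[(I)] $A$ and $W$ are independent of $t$, $W$ is bounded above, and $V=V_1(x)+V_2(x,t)$, where $V_1$ is real and bounded and $\jx^NV_2\in L^\infty(\Omega)$ for every $N$.
\item[(II)] $\jx^{N-1}\nabla_Au\in L^2(\Omega)$ for some $N\ge1$ with $(\pi^2-\kappa)N>16\,\nu(V)^2$.
\end{enumerate}
Then:
\begin{itemize}
\item if $\alpha\beta<4\sigma$, we have $u\equiv0$;
\item if $\alpha\beta\ge4\sigma$, we have
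\begin{equation}\label{eq:estimate}
\begin{split}
\sup_{t\in[0,1]}\big\|e^{a(t)|x|^2}u(t)\big\|_{L^2}
&+\Big\|\sqrt{t(1-t)}\,\big(\nabla_A+\tfrac i2x^tB\big)\big(e^{(a+\frac{i\dot a}{8a})|x|^2}u\big)\Big\|_{L^2(\Omega)}\\
&\le C\Big(\big\|e^{|x|^2/\beta^2}u(0)\big\|_{L^2}+\big\|e^{|x|^2/\alpha^2}u(1)\big\|_{L^2}\Big),
\end{split}
\end{equation}
where $C$ depends only on $\alpha,\beta,\kappa,M,\|V\|_{L^\infty}$, and
\[
a(t)=\frac{\sigma^2}{\beta^2y(1-t)^2+2\sqrt{\alpha^2\beta^2-16\sigma^2}\;y(t)y(1-t)+\alpha^2y(t)^2}.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $n\ge2$, $A\in C^1(\R^n;\R^n)$, $W=0$, and let $V$ be as in \textup{(I)}. Suppose that
\[
b:=\limsup_{|x|\to\infty}\frac{|x^tB(x)|}{|x|}<\pi .
\]
If $u$ satisfies \eqref{eq:main} and \eqref{eq:decay} with $\alpha\beta<4\sin b/b$, then $u\equiv0$. In particular, $\alpha\beta<4$ suffices whenever $x^tB=o(|x|)$.
\end{corollary}

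Indeed, \eqref{eq:K} holds for every $\kappa>b^2$ with a suitable $M$, and $\sigma$ depends continuously on $\kappa$.

\begin{remark}
Take (I) with $W=0$, $\kappa=0$ and $M=\|x^tB\|_{L^\infty}^2$. Then $a$ is the profile of \cite[Theorem 1.3]{CF1}, because the parameter $R$ used there satisfies $\alpha\beta(1-R^2)/(1+R^2)=\sqrt{\alpha^2\beta^2-16}$. The bounded term $\frac i2x^tB$ may be dropped from \eqref{eq:estimate}. Hence both conclusions of that theorem hold without \eqref{eq:xi}, also for $n=2$, and with rapid instead of gaussian decay of $V_2$. The theorems of \cite{CF2} on harmonic oscillators and uniform magnetic fields also follow, now for all $b<\pi$.
\end{remark}

\begin{remark}
Condition \eqref{eq:K} is gauge invariant and one-sided. If $V$ vanishes at infinity, one can take $N=1$ in (II), which then only asks that $\nabla_Au\in L^2(\Omega)$. For such solutions the theorem covers time-dependent fields, a case left open in \cite{CF1}. By Theorem \ref{thm:example}, the exponent $N$ in (II) cannot be chosen independently of $V$. On a time interval $[0,T]$, scaling gives the conditions $\kappa T^2<\pi^2$ and $\alpha\beta<4y(T)$.
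\end{remark}

\begin{remark}[optimality]\label{rem:sharp}
Neither $4\sigma$ nor $a(t)$ can be improved, for any $n$ and $\kappa$. To see this we adapt the ansatz used in \cite{FS} for $\kappa=0$; see also \cite{CF2}. Let $B$ be a constant antisymmetric matrix, $A=\frac12x^tB$ and $W=|A|^2-\kappa|x|^2/4$. Then \eqref{eq:K} is an equality with $M=0$, and $\Delta_A+W$ acts on radial functions as $\Delta-\kappa|x|^2/4$.

Let $\alpha\beta\ge4\sigma$ and $c=a^{-1/2}$, so that $\ddot c+\kappa c=16c^{-3}$ by \eqref{eq:pinney} below. The function $\Phi=\jx^{-n}e^{-|x|^2}$ satisfies $\Delta\Phi=(4|x|^2+2n+U)\Phi$, with $U$ real and $O(\jx^{-2})$. Therefore
\[
u=c^{-n/2}\exp\Big(\frac{i\dot c}{4c}|x|^2+2in\int_0^tc^{-2}\Big)\,\Phi(x/c)
\]
solves \eqref{eq:main} with $V=-c^{-2}U(x/c)$. It satisfies \eqref{eq:decay} and (II), and its gaussian rate at time $t$ is exactly $a(t)$.

If $n$ is even, $B^tB=b^2I$ and $\kappa=b^2$, then $W=0$. Replace $\Phi$ by $e^{-|x|^2}$ and $2in$ by $-2in$. This gives a solution with $V=0$ that satisfies \eqref{eq:decay} for all larger widths. So the constant in Corollary \ref{cor} is optimal in even dimensions, and in all dimensions when $b=0$. We do not know whether it is optimal for odd $n$ and $b>0$. Finally, $b=\pi$ cannot be allowed. For the uniform planar field of strength $\pi$, the spectrum of $-\Delta_A$ consists of odd multiples of $\pi$, so that $e^{i\Delta_A}=-I$.
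\end{remark}

In \cite{EKPV2,CF1} the decay is improved by moving the centre of a gaussian weight along a line, and \eqref{eq:xi} cancels the magnetic error produced by this motion. We use only radial weights, for which the fields enter solely through the left side of \eqref{eq:K}. The proof of Theorem \ref{thm:main} has four steps:
\begin{enumerate}
\item each of (I) and (II) gives polynomial decay at intermediate times (Section \ref{sec:poly});
\item polynomial decay of high enough order gives some gaussian decay (Lemma \ref{lem:start});
\item gaussian decay passes from one profile to all nearby ones, as long as a strict differential inequality holds (Lemma \ref{lem:improve}), and a connectedness argument then reaches every profile below the optimal one (Section \ref{sec:cont});
\item logarithmic convexity gives bounds that survive the passage to the limit (Section \ref{sec:end}).
\end{enumerate}
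The new ingredients are the second and third steps. The convexity argument, the differential inequality for the profile, and the idea of improving the profile gradually come from \cite{EKPV2}.

\section{Proof of Theorem \ref{thm:example}}

It suffices to treat $n=1$. In higher dimensions one takes $\prod_ju(x_j,t)$, with potential $\sum_jV(x_j,t)$.

Fix $d=N+2$ and $0\ne\chi\in C_c^\infty(\R)$, and let $q=\langle\cdot\rangle^{-d}*|\hat\chi|^2$, where $\hat h(x)=\int e^{-ixz}h(z)\,dz$. Then
\begin{equation}\label{eq:q}
q\ge C^{-1}\jx^{-d},\qquad |q^{(j)}|\le C\jx^{-d-j}\quad(j=0,1,2).
\end{equation}
Moreover $q=\hat h$ with $h\in H^{N+1}$. The function $h$ has compact support, since the inverse Fourier transform of $|\hat\chi|^2$ is one of its factors. Put $u_0=(2\pi i)^{1/2}e^{-ix^2/2}h$ and
\[
u(t)=e^{i(t+1)\Delta}u_0\quad(-1\le t\le-\tfrac12),\qquad u(t)=\overline{u(-t)}\quad(\tfrac12\le t\le1).
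\]
On these two intervals $u$ is a free solution, and $u(\pm1)$ have compact support. The weighted continuity there follows from $xe^{is\Delta}=e^{is\Delta}(x-2is\partial_x)$. The formula for the free kernel gives
\begin{equation}\label{eq:match}
u(x,\mp\tfrac12)=q(x)e^{\pm ix^2/2}.
\end{equation}

For $|t|\le\frac12$ set
\[
\theta_\pm=\pm\frac{x^2}{4(1\pm t)},\qquad \Theta=\frac{\theta_++\theta_-}2,\qquad\theta=\frac{\theta_+-\theta_-}2=\frac{x^2}{4(1-t^2)},
\]
and
\[
Z=(\tfrac12-t)e^{i\theta_+}+(\tfrac12+t)e^{i\theta_-}=e^{i\Theta}(\cos\theta-2it\sin\theta).
\]
Thus
\begin{equation}\label{eq:Z}
\max\{|\cos\theta|,2|t|\}\le|Z|\le1 .
\end{equation}
Since $(i\partial_t+\partial_x^2)e^{i\theta_\pm}=\pm\frac{i}{2(1\pm t)}e^{i\theta_\pm}$, we have, uniformly in $x$,
\begin{equation}\label{eq:dZ}
(i\partial_t+\partial_x^2)Z=\tfrac32e^{i\Theta}\sin\theta+O(|t|),\qquad
\partial_xZ=-\tfrac x2e^{i\Theta}\sin\theta+O(|xt|).
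\end{equation}

We now choose a decaying amplitude that makes the two leading terms cancel at the zeros of $Z$. Let
\[
\Lambda(\theta)=\int_0^\theta\sin^2s\,\Big(\frac32-(8d+6)\cos^2s\Big)\frac{ds}{2s}.
\]
This function is smooth, and the periodic factor in the integrand has mean $-d$. Hence, for $\theta\ge0$,
\[
\Lambda=-\tfrac d2\log(1+\theta)+O(1),\qquad|\Lambda'|+|\Lambda''|\le\frac C{1+\theta},\qquad 2\theta\Lambda'=\tfrac32+O(\cos^2\theta).
\]
By \eqref{eq:q}, the function $g(x)=\log q(x)-\Lambda(x^2/3)$ satisfies $|g|+\jx|g'|+|g''|\le C$. Define $w=\exp\big(\Lambda(\theta)+4t^2g(x)\big)$. Then $w(x,\pm\frac12)=q(x)$, $w\le C\jx^{-d}$, and
\begin{equation}\label{eq:w}
|w_t|+\jx|w_x|+|w_{xx}|\le Cw,\qquad \frac{xw_x}{w}=\frac32+O(\cos^2\theta+t^2).
\end{equation}

Set $u=wZ$ for $|t|\le\frac12$. This agrees with \eqref{eq:match}. The bound $|u|+|u_x|\le C\jx^{-N-1}$ gives the required weighted continuity. By \eqref{eq:Z}--\eqref{eq:w},
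\[
\frac{(i\partial_t+\partial_x^2)u}{w}=\frac{iw_t+w_{xx}}{w}Z+\Big(\frac32-\frac{xw_x}w\Big)e^{i\Theta}\sin\theta+O(|t|)=O(|Z|).
\]
So $|(i\partial_t+\partial_x^2)u|\le C|u|$. Take $V=-(i\partial_t+\partial_x^2)u/u$ where $|t|<\frac12$ and $u\ne0$, and $V=0$ elsewhere. Since $u$ is continuous across $t=\pm\frac12$, the equation holds on the whole strip. \qed

\section{Some preliminary lemmata}

From now on \eqref{eq:K} is in force. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\R^n)$, and
\[
r=|x|,\quad P=\partial_t-i(\Delta_A+W),\quad D=-i\nabla_A,\quad\Psi=x^tB,\quad K=|\Psi|^2-2x\cdot E .
\]
Note that $x\cdot\Psi=0$. We fix a radial $\chi\in C_c^\infty(\{|x|<2\})$, with $0\le\chi\le1$ and $\chi=1$ on the unit ball, and put $\chi_R=\chi(\cdot/R)$. The letter $J$ stands for an arbitrary compact subinterval of $(0,1)$.

A \emph{weight} is a smooth real function $\varphi$ on $\Omega$ that is radial in $x$. We put $\rho=\varphi_r/r$. The Hessian $\nabla^2\varphi$ acts as $\varphi_{rr}$ in the radial direction and as $\rho$ on its orthogonal complement. Given a smooth function $c>0$ on $[0,1]$, set
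\[
k=\frac{\dot c}{c},\qquad L=\partial_t+k\,x\cdot\nabla,\qquad \cD=D+\frac12\Psi-\frac k2x .
\]
The operator $L$ annihilates all functions of $r/c(t)$. The subscripts $r$ and $\perp$ on $D$ and $\cD$ denote radial and tangential components. For compactly supported $h\in H^1(\R^n)$ define
\begin{equation}\label{eq:S}
\cS h=\varphi_th+2\nabla\varphi\cdot Dh-i(\Delta\varphi)h=(L\varphi)h+2\varphi_r\cD_rh-i(\Delta\varphi)h
\end{equation}
and
\begin{equation}\label{eq:Q}
\begin{split}
Q(h)={}&\int 4\varphi_{rr}|\cD_rh|^2+4\rho|\cD_\perp h|^2+4(L\varphi)_r\operatorname{Re}(\bar h\,\cD_rh)\,dx\\
&+\int\Big(L^2\varphi+2kL\varphi-\frac{\ddot c}c\rho r^2+4\varphi_{rr}\varphi_r^2-\Delta^2\varphi-\rho K\Big)|h|^2\,dx .
\end{split}
\end{equation}
Inequalities involving $Q(h)$ are meant for all such $h$ and almost every $t$.

The first lemma is the magnetic virial identity of \cite{FV,BFGRV}, rearranged for radial weights.

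\begin{lemma}\label{lem:virial}
Let $v\in C([0,1];L^2)$ vanish for large $|x|$, with $\nabla v,Pv\in L^2(\R^n\times J)$ for all $J$. Put $f=e^\varphi v$ and $g=e^\varphi Pv$. Then, as distributions on $(0,1)$,
\begin{align}
\partial_t\|f\|^2&=2(\cS f,f)+2\operatorname{Re}(g,f),\label{eq:v1}\\
c^{-2}\partial_t\big[c^2(\cS f,f)\big]&=Q(f)+2\|\cS f\|^2+2\operatorname{Re}(g,\cS f).\label{eq:v2}
\end{align}
\end{lemma}

\begin{proof}
The hypotheses give $(\partial_t-i\Delta)v\in L^2(\R^n\times J)$. Hence, when $v$ is mollified in space and time, $v$, $\nabla v$ and $Pv$ converge in $L^2(\R^n\times J)$, and both identities pass to the limit. For smooth $v$, they also pass to the limit under local $C^1$ convergence of $A$ and $W$. We may thus assume that $v,A,W$ are smooth.

Let $\{\cdot,\cdot\}$ be the anticommutator, $X_\psi=\sum_j\{\partial_j\psi,D_j\}$, and $\cH_\varphi=D^2-W-|\nabla\varphi|^2$. Then $\cS=\varphi_t+X_\varphi$ and $\cH_\varphi$ are symmetric, and
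\[
\partial_tf=\cS f-i\cH_\varphi f+g .
\]
This gives \eqref{eq:v1}. It also gives \eqref{eq:v2}, with $Q$ replaced by the quadratic form of $\cS_t+i[\cH_\varphi,\cS]+2k\cS$.

From $[D_j,D_l]=iB_{jl}$ we get $i[D^2,D_j]=\sum_l\{B_{jl},D_l\}$. Also $i[D^2,\psi]=X_\psi$. Therefore
\begin{align*}
\cS_t+i[\cH_\varphi,\cS]={}&\varphi_{tt}+2X_{\varphi_t}+4\sum_{j,l}D_j(\partial_j\partial_l\varphi)D_l-\Delta^2\varphi\\
&+2\sum_l\{\rho\Psi_l,D_l\}+2\rho\,x\cdot E+4\varphi_{rr}\varphi_r^2 .
\end{align*}
So the quadratic form in question is the integral of
\begin{multline*}
4\nabla^2\varphi\,Dh\cdot\overline{Dh}+4(\nabla\varphi_t+k\nabla\varphi+\rho\Psi)\cdot\operatorname{Re}(\bar hDh)\\
+\big(\varphi_{tt}+2k\varphi_t-\Delta^2\varphi+2\rho\,x\cdot E+4\varphi_{rr}\varphi_r^2\big)|h|^2 .
\end{multline*}
Substitute $Dh=\cD h+\frac12(kx-\Psi)h$. We obtain \eqref{eq:Q} by using $\nabla^2\varphi\,\Psi=\rho\Psi$ and
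\begin{align*}
\nabla L\varphi&=\nabla\varphi_t+k\nabla\varphi+k\nabla^2\varphi\,x,\\
L^2\varphi+2kL\varphi-\frac{\ddot c}c\,r\varphi_r&=\varphi_{tt}+2k\varphi_t+2kr\varphi_{rt}+2k^2r\varphi_r+k^2r^2\varphi_{rr}.\qedhere
\end{align*}
\end{proof}

We call $v$ \emph{$\varphi$-admissible} if
\begin{gather*}
e^\varphi v\in C([0,1];L^2),\qquad e^\varphi Pv\in L^2(\Omega),\qquad\nabla v\in L^2_{\rm loc}(\R^n\times(0,1)),\\
\jx^{-1}e^\varphi D_rv\in L^2(\R^n\times J)\quad\text{for all }J .
\end{gather*}
In that case Lemma \ref{lem:virial} applies to $\chi_Rv$. For $R\ge1$, the commutator $[P,\chi_R]v$ vanishes on $\{r<R\}$ and is bounded by $C(\jx^{-1}|D_rv|+|v|)$. Hence, as $R\to\infty$,
\begin{equation}\label{eq:cutoff}
e^\varphi\chi_Rv\to e^\varphi v\ \text{ in }C([0,1];L^2),\qquad e^\varphi[P,\chi_R]v\to0\ \text{ in }L^2(\R^n\times J).
\end{equation}

We shall use an elementary comparison principle. Let
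\[
\tau(t)=\int_0^tc^{-2},\qquad G(t,s)=\frac{\tau(\min\{t,s\})\,\big(\tau(1)-\tau(\max\{t,s\})\big)}{\tau(1)} .
\]
Suppose that $Y\in C([0,1])$ and that $\partial_t(c^2\dot Y)\ge p_1-p_2$ as distributions, where $p_1,p_2\ge0$ and $p_2\in L^1(0,1)$. Then
\begin{equation}\label{eq:green}
Y(t)+\int_0^1G(t,s)p_1(s)\,ds\le\max\{Y(0),Y(1)\}+\tau(1)\int_0^1p_2 .
\end{equation}
Indeed, $G$ is the Dirichlet Green function of $-\partial_tc^2\partial_t$, and $0\le G\le\tau(1)$. So $Y+\int G(\cdot,s)(\min\{p_1,j\}-p_2)\,ds$ is a convex function of $\tau$ with the same boundary values as $Y$. Now let $j\to\infty$.

The next lemma is a version of \cite[Lemma 2]{EKPV2}.

\begin{lemma}[logarithmic convexity]\label{lem:log}
Let $v$ be $\varphi$-admissible with $Pv=iVv$, and suppose that $Q(h)\ge-2Mc^{-2}\|h\|^2$. Then $H(t)=\|e^\varphi v(t)\|^2$ satisfies
\[
H(t)\le\exp\Big(2\|V\|_{\infty}+\big(4M+\|c\|_\infty^2\|V\|_{\infty}^2\big)\int_0^1c^{-2}\Big)\max\{H(0),H(1)\}.
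\]
\end{lemma}

\begin{proof}
Fix $\eps>0$. First let $f,g,H$ be the quantities associated with $\chi_Rv$, and put
\[
Y=\log(H+\eps)-2\int_{1/2}^t\frac{\operatorname{Re}(g,f)}{H+\eps}.
\]
By Lemma \ref{lem:virial}, $\dot Y=2(\cS f,f)/(H+\eps)$ and
\[
\frac{\partial_t(c^2\dot Y)}{c^2}=\frac{2Q(f)+\|2\cS f+g\|^2-\|g\|^2}{H+\eps}-\frac{\big(\operatorname{Re}(2\cS f+g,f)\big)^2-\big(\operatorname{Re}(g,f)\big)^2}{(H+\eps)^2}.
\]
The Cauchy--Schwarz inequality gives $\partial_t(c^2\dot Y)\ge-4M-c^2\|g\|^2/(H+\eps)$.

By \eqref{eq:cutoff}, the same inequality holds for the quantities associated with $v$. For these, $\|g\|^2\le\|V\|_\infty^2H$ and $|Y-\log(H+\eps)|\le\|V\|_\infty$. Apply \eqref{eq:green} and let $\eps\to0$.
\end{proof}

Some of our weights are not convex. For them we need the following variant, which makes use of the term $\|\cS f\|^2$.

\begin{lemma}\label{lem:linear}
Let $v$ be $\varphi$-admissible, with $Pv=iUv+F$ and $U\in L^\infty(\Omega)$. Suppose that, for some bounded functions $p,q\ge0$ on $\Omega$,
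\begin{equation}\label{eq:coercive}
Q(h)+\tfrac{15}8\|\cS h\|^2-16\|Uh\|^2\ge\int p|\cD h|^2-q|h|^2\,dx .
\end{equation}
Then $f=e^\varphi v$ satisfies
\[
\sup_t\|f(t)\|^2+\int_\Omega t(1-t)p|\cD f|^2\le C\Big(\|f(0)\|^2+\|f(1)\|^2+\int_\Omega \big(q|f|^2+|e^\varphi F|^2\big)\Big).
\]
The constant $C$ depends only on $\|U\|_\infty$ and on positive upper and lower bounds for $c$.
\end{lemma}

\begin{proof}
Let $g=e^\varphi Pv$, $H=\|f\|^2$ and $Y=H-2\int_{1/2}^t\operatorname{Re}(g,f)$. We claim that
\[
\partial_t(c^2\dot Y)\ge p_1-p_2,\qquad p_1=2c^2\!\int p|\cD f|^2dx,\quad p_2=2c^2\!\int\big(q|f|^2+16|e^\varphi F|^2\big)dx .
\]
If $v$ vanishes for large $|x|$, this follows from Lemma \ref{lem:virial}, \eqref{eq:coercive} and
\[
2|(g,\cS f)|\le\tfrac18\|\cS f\|^2+16\|Uf\|^2+16\|e^\varphi F\|^2 .
\]
In general we apply this case to $\chi_Rv$, with $F$ replaced by $\chi_RF+[P,\chi_R]v$. The claim then follows from \eqref{eq:cutoff} and Fatou's lemma.

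Let $I=\int_0^1p_2$ and $t_0\in(0,1)$. The function $c^2\dot Y+\int_0^tp_2$ is nondecreasing. So either $c^2\dot Y\ge-I$ a.e.\ on $(t_0,1)$, or $c^2\dot Y\le I$ a.e.\ on $(0,t_0)$. Moreover
\[
|\dot H-\dot Y|\le(2\|U\|_\infty+1)H+\|e^\varphi F\|^2 .
\]
Apply Gronwall's inequality on $(t_0,1)$ in the first case and on $(0,t_0)$ in the second. This gives $H(t_0)\le C(H(0)+H(1)+I)$, and the same bound follows for $|Y|$. The gradient term is then controlled by \eqref{eq:green} at $t=\frac12$, because $G(\frac12,s)\ge C^{-1}s(1-s)$.
\end{proof}

We keep track of decay by means of
\[
\cE_\varphi(v)=\sup_t\|e^\varphi v(t)\|^2+\int_\Omega t(1-t)\jx^{-2}e^{2\varphi}\big|(D+\tfrac12\Psi)v\big|^2 .
\]
This quantity does not involve $c$, and it increases with $\varphi$. It is lower semicontinuous for convergence of $v$ in $C([0,1];L^2)$. With $f=e^\varphi v$ we have $e^\varphi(D+\frac12\Psi)v=\cD f+(i\nabla\varphi+\frac k2x)f$. Hence, if $|\nabla\varphi|\le C_0\jx$,
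\begin{equation}\label{eq:E}
\cE_\varphi(v)\le C(C_0,c)\Big(\sup_t\|f(t)\|^2+\int_\Omega t(1-t)\jx^{-2}|\cD f|^2\Big).
\end{equation}

\begin{remark}\label{rem:adm}
Let $u$ solve \eqref{eq:main}, with $\cE_\varphi(u)<\infty$. Then $u$ is $\psi$-admissible for every weight $\psi$ such that $\varphi-\psi\to+\infty$ as $r\to\infty$, uniformly in $t$. Indeed, the $L^2$ tails of $e^\psi u(t)$ are uniformly small, which gives continuity in $t$. The other conditions hold because $Pu=iVu$, because $A$ and $\Psi$ are locally bounded, and because the radial component of $D+\frac12\Psi$ is $D_r$.
\end{remark}

\begin{lemma}[from polynomial to gaussian decay]\label{lem:start}
Let $U\in L^\infty(\Omega)$ and $N\ge1$ satisfy $(\pi^2-\kappa)N>16\nu(U)^2$. There are a smooth function $c\ge2\max\{\alpha,\beta\}$ and a constant $C$ with the following property. For $0<\eps\le1$ let
\[
\varphi=\varphi_\eps=\frac N2\log(1+s^2)+\frac{s^2}{1+\eps s^2},\qquad s=\frac r{c(t)} .
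\]
If $v$ is $(N\log\jx)$-admissible and $Pv=iUv+F$, then
\begin{equation}\label{eq:start}
\cE_{\varphi}(v)\le C\Big(\|e^\varphi v(0)\|^2+\|e^\varphi v(1)\|^2+\int_\Omega\big(|v|^2+|e^\varphi F|^2\big)\Big).
\end{equation}
The constant $C$ does not depend on $\eps$, $v$ or $F$.
\end{lemma}

\begin{proof}
Choose $\delta$ with $16\nu(U)^2/N<\delta<\pi^2-\kappa$, and $\omega\in(0,\pi)$ with $\omega^2>\kappa+\delta$. Let $c(t)=c_0\cos\big(\omega(t-\frac12)\big)$, where $c_0$ is so large that
\begin{equation}\label{eq:c0}
c\ge2\max\{\alpha,\beta\},\qquad12(N+2)^2c^{-4}\le\omega^2-\kappa-\delta\qquad\text{on }[0,1].
\end{equation}
For each $\eps$ the difference $\varphi-N\log\jx$ is bounded, so $v$ is $\varphi$-admissible. We verify \eqref{eq:coercive} with $p$ and $q$ independent of $\eps$.

We have $L\varphi=0$. By \eqref{eq:S} and the inequality $|z_1+z_2|^2\ge\frac{14}{15}|z_1|^2-14|z_2|^2$,
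\[
\tfrac{15}8\|\cS h\|^2\ge7\|\varphi_r\cD_rh\|^2-27\|(\Delta\varphi)h\|^2 .
\]
Thus the left side of \eqref{eq:coercive} is at least
\[
\int(4\varphi_{rr}+7\varphi_r^2)|\cD_rh|^2+4\rho|\cD_\perp h|^2+\big(\mu-16|U|^2\big)|h|^2\,dx,
\]
where
\[
\mu=\rho(\omega^2r^2-K)+4\varphi_{rr}\varphi_r^2-\Delta^2\varphi-27(\Delta\varphi)^2 .
\]

Call $\phi_1(s)$ and $\phi_2(s)$ the two terms of $\varphi$. Then
\[
\phi_1'=\frac{Ns}{1+s^2},\quad\phi_1''=\frac{N(1-s^2)}{(1+s^2)^2},\quad\phi_2'=\frac{2s}{(1+\eps s^2)^2},\quad\phi_2''=\frac{2-6\eps s^2}{(1+\eps s^2)^3}.
\]
Since $N\ge1$ and $\eps\le1$,
\begin{align*}
4\phi_1''+7(\phi_1')^2&=\frac{4N+(7N^2-4N)s^2}{(1+s^2)^2}\ge\frac3{1+s^2},\\
4\phi_2''+14\phi_1'\phi_2'&\ge\frac1{(1+\eps s^2)^2}\Big(\frac{28s^2}{1+s^2}-\frac{24\eps s^2}{1+\eps s^2}\Big)\ge0 .
\end{align*}
Furthermore
\[
\rho=\frac1{c^2}\Big(\frac N{1+s^2}+\frac2{(1+\eps s^2)^2}\Big),\qquad\text{so}\qquad\frac N{c^2+r^2}\le\rho\le\frac{N+2}{c^2}.
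\]
Hence both $4\varphi_{rr}+7\varphi_r^2$ and $4\rho$ are at least $p:=3/(c^2+r^2)$.

It remains to bound $\mu$. The formulas above give $\varphi_{rr}\ge-3\rho$, and so $4\varphi_{rr}\varphi_r^2\ge-12\rho^3r^2$. For $j=2,4$, the $x$-derivatives of order $j$ of $\phi_1(r/c)$ are $O((1+s^2)^{-j/2})$. Those of $\phi_2=\eps^{-1}-\eps^{-1}(1+\eps s^2)^{-1}$ are $O(\eps^{j/2-1}(1+\eps s^2)^{-1-j/2})$. Therefore $|\Delta\varphi|+|\Delta^2\varphi|\le C\rho$, uniformly in $\eps$. By \eqref{eq:K} and \eqref{eq:c0},
\[
\mu\ge\rho\,(\delta r^2-C).
\]
For large $r$ this is at least $N(\delta r^2-C)/(c^2+r^2)$, which tends to $\delta N>16\nu(U)^2$. So \eqref{eq:coercive} holds with $q=C\mathbf 1_{\{r\le R_0\}}$, where $C$ and $R_0$ are independent of $\eps$.

On $\{r\le R_0\}$ the weights are uniformly bounded, and $|\nabla\varphi|\le Cr$ everywhere. Lemma \ref{lem:linear} and \eqref{eq:E} now give \eqref{eq:start}.
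\end{proof}

The last lemma takes the place of the moving gaussians of \cite{EKPV2,CF1}. Its weight has the desired profile on a large ball, and the already known profile near infinity.

\begin{lemma}[improved decay]\label{lem:improve}
Let $u$ satisfy \eqref{eq:main} and \eqref{eq:decay}, and let $c>0$ be smooth with
\begin{equation}\label{eq:strict}
\ddot c+\kappa c<16c^{-3}\qquad\text{on }[0,1].
\end{equation}
There is $\eta>0$ with the following property. If $a_1,a_2$ are smooth positive functions such that
\[
\|a_j-c^{-2}\|_{C^2([0,1])}<\eta,\qquad a_j(0)\le\beta^{-2},\qquad a_j(1)\le\alpha^{-2}\qquad(j=1,2),
\]
and if $\cE_{a_1r^2}(u)<\infty$, then $\cE_{a_2r^2}(u)<\infty$.
\end{lemma}

\begin{proof}
Multiply $a_1$ by a constant slightly smaller than $1$. The hypotheses are preserved, and by Remark \ref{rem:adm} $u$ is now $(a_1r^2)$-admissible. It is then admissible for each of the weights
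\[
\varphi=\big(\chi_Ra_2+(1-\chi_R)a_1\big)r^2,\qquad R\ge1 .
\]

We take $\eta\le1$ and write $\varphi=c^{-2}r^2+\psi$. The derivatives of $\chi_R$ are supported where $R\le r\le2R$. Consequently
\[
|\partial_t^j\partial_r^l\psi|\le C\eta\,r^{2-l}\quad(0\le j,l\le2),\qquad|\Delta^2\psi|\le C\eta,
\]
with $C$ independent of $R$ and $\eta$. As $L(c^{-2}r^2)=0$, it follows that
\[
|L\varphi|+|L^2\varphi|\le C\eta r^2,\qquad|(L\varphi)_r|\le C\eta r,\qquad|\varphi_{rr}-2c^{-2}|+|\rho-2c^{-2}|\le C\eta .
\]
In particular $\rho>0$ for small $\eta$. Then \eqref{eq:Q} and \eqref{eq:K} yield
\[
Q(h)\ge(8c^{-2}-C\eta)\|\cD h\|^2+\big(2c^{-3}(16c^{-3}-\ddot c-\kappa c)-C\eta\big)\|rh\|^2-C\|h\|^2 .
\]

By \eqref{eq:strict} we can fix $\eta$ so that the first two coefficients exceed some $\delta>0$ on $[0,1]$. Then \eqref{eq:coercive} holds with $U=V$, $p=\delta$ and $q=C\mathbf 1_{\{r\le R_0\}}$, all independent of $R$. We have $\varphi(x,0)\le r^2/\beta^2$, $\varphi(x,1)\le r^2/\alpha^2$, $\varphi\le Cr^2$ and $|\nabla\varphi|\le Cr$. So Lemma \ref{lem:linear}, \eqref{eq:decay} and \eqref{eq:E} bound $\cE_\varphi(u)$ independently of $R$. Since $\varphi=a_2r^2$ for $r\le R$, the result follows as $R\to\infty$.
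\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Polynomial decay}\label{sec:poly}
We first show that
\begin{equation}\label{eq:poly}
u\text{ is $(N\log\jx)$-admissible for some $N\ge1$ with }(\pi^2-\kappa)N>16\nu(V)^2 .
\end{equation}

\subsubsection*{Under condition \textup{(II)}}
Only $\jx^Nu\in C([0,1];L^2)$ needs proof. For real $\zeta\in C_c^\infty(\R^n)$ we have $\zeta u\in L^2_tH^1_x$ and $\partial_t(\zeta u)\in L^2_tH^{-1}_x$. So the equation gives
\[
\partial_t\|\zeta u\|^2\le4\|\nabla\zeta\cdot\nabla_Au\|\,\|\zeta u\|+2\|V\|_\infty\|\zeta u\|^2 .
\]
Take $\zeta=\jx^N(\chi_{R'}-\chi_R)$ with $R'>R\ge1$. Then $|\nabla\zeta|\le C\jx^{N-1}\mathbf 1_{\{r\ge R\}}$. By Gronwall's inequality, (II) and \eqref{eq:decay}, the family $\jx^N\chi_Ru$ is Cauchy in $C([0,1];L^2)$ as $R\to\infty$. This proves \eqref{eq:poly}.

\subsubsection*{Under condition \textup{(I)}}
We regularize with the heat semigroup, an idea taken from \cite{EKPV1,BFGRV}. Subtracting a constant from $W$ only multiplies $u$ by a phase, so we may assume that $W+V_1\le0$.

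We use the theorem of Leinfelder and Simader \cite{LS}. It states that if $A\in L^4_{\rm loc}$, $\operatorname{div}A\in L^2_{\rm loc}$ and $0\le U\in L^2_{\rm loc}$, then $-\Delta_A+U$ is essentially self-adjoint on $C_c^\infty(\R^n)$, with form domain $\{h\in L^2:\nabla_Ah,\ U^{1/2}h\in L^2\}$. This applies to $\cH=-\Delta_A-W-V_1\ge0$. Since $C_c^\infty$ is a core, \eqref{eq:main} can be tested against every element of the domain of $\cH$. Hence
\begin{equation}\label{eq:duhamel}
u(t)=e^{-it\cH}u(0)+i\int_0^te^{-i(t-s)\cH}(V_2u)(s)\,ds .
\end{equation}

We need a standard bound of Davies--Gaffney type. Let $w=\min\{\jx,R\}^N$, so that $|\nabla w|\le Nw$. For $h$ in the domain of $\cH$ and $\operatorname{Re}z>0$,
\begin{equation}\label{eq:form}
\operatorname{Re}\big[z(\cH h,w^2h)\big]\ge(\operatorname{Re}z)\|w\nabla_Ah\|^2-2N|z|\,\|w\nabla_Ah\|\,\|wh\| .
\end{equation}
The right side is at least $-N^2|z|^2\|wh\|^2/\operatorname{Re}z$. Differentiate $\|we^{-sz\cH}h\|^2$ in $s\in(0,1]$, and then let $R\to\infty$. For every $h$ with $\jx^Nh\in L^2$ we get
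\begin{equation}\label{eq:DG}
\|\jx^Ne^{-z\cH}h\|\le e^{N^2|z|^2/\operatorname{Re}z}\,\|\jx^Nh\| .
\end{equation}

Let $u_j=e^{-\cH/j}u$ for $j\ge1$. Then $u_j\to u$ in $C([0,1];L^2)$, and
\[
Pu_j=iV_1u_j+F_j,\qquad F_j=ie^{-\cH/j}(V_2u).
\]
Fix $j$. By \eqref{eq:duhamel}, \eqref{eq:DG} and the decay of $u(0)$ and $V_2$, we have $\sup_t\|\jx^Nu_j(t)\|<\infty$ for every $N$. By interpolation, $\jx^Nu_j\in C([0,1];L^2)$ for every $N$. Also $\sup_t\|\cH u_j(t)\|<\infty$, so \eqref{eq:form} with $z=1$ gives $\sup_t\|\jx^N\nabla_Au_j(t)\|<\infty$. Thus $u_j$ is $(N\log\jx)$-admissible for every $N$.

Now fix any large $N$, and apply Lemma \ref{lem:start} to $u_j$ with $U=V_1$ and $\eps=1$. The factor $e^{\varphi_1}$ is comparable to $\jx^N$. By \eqref{eq:DG} with $z=1/j$, the norms
\[
\|\jx^Nu_j(0)\|,\qquad\|\jx^Nu_j(1)\|,\qquad\|\jx^NF_j\|_{L^2(\Omega)}
\]
are bounded independently of $j$. Hence so is $\cE_{N\log\jx}(u_j)$, and therefore $\cE_{N\log\jx}(u)<\infty$. Since $N$ is arbitrarily large, Remark \ref{rem:adm} gives \eqref{eq:poly}.

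\subsection{Continuation of the gaussian profile}\label{sec:cont}
By \eqref{eq:poly}, Lemma \ref{lem:start} applies to $u$ with $U=V$ and $F=0$. The function $c$ in that lemma is at least $2\max\{\alpha,\beta\}$, so \eqref{eq:decay} bounds the right side of \eqref{eq:start} uniformly in $\eps$. Letting $\eps\to0$ we find
\begin{equation}\label{eq:somegauss}
\cE_{\gamma r^2}(u)<\infty\qquad\text{for some constant }\gamma>0 .
\end{equation}

For $-\alpha\beta<m\le\alpha\beta$ define $c_m>0$ by
\[
\sigma^2c_m(t)^2=\beta^2y(1-t)^2+2m\,y(t)y(1-t)+\alpha^2y(t)^2 .
\]
Then $c_m(0)=\beta$ and $c_m(1)=\alpha$. These functions satisfy the Ermakov--Pinney equation \cite{P}
\begin{equation}\label{eq:pinney}
\ddot c_m+\kappa c_m=\frac{\alpha^2\beta^2-m^2}{\sigma^2}\,c_m^{-3}.
\end{equation}
To check this, write $c_m^2=\mathsf q(\mathbf y,\mathbf y)$, where $\mathbf y=(y(1-t),y(t))$ and $\mathsf q$ is a symmetric bilinear form of determinant $\sigma^{-4}(\alpha^2\beta^2-m^2)$. Since $\ddot{\mathbf y}=-\kappa\mathbf y$,
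\[
c_m^3(\ddot c_m+\kappa c_m)=\mathsf q(\mathbf y,\mathbf y)\mathsf q(\dot{\mathbf y},\dot{\mathbf y})-\mathsf q(\mathbf y,\dot{\mathbf y})^2=\det\mathsf q\cdot\det(\mathbf y,\dot{\mathbf y})^2,
\]
and the Wronskian $\det(\mathbf y,\dot{\mathbf y})$ is identically $\sigma$.

By \eqref{eq:pinney}, for $\lambda>0$ the function $\lambda^{-1/2}c_m$ satisfies \eqref{eq:strict} exactly when
\begin{equation}\label{eq:lm}
\alpha^2\beta^2-m^2<16\lambda^2\sigma^2 .
\end{equation}
Set
\[
m_*=\begin{cases}-\alpha\beta&\text{if }\alpha\beta<4\sigma,\\ \sqrt{\alpha^2\beta^2-16\sigma^2}&\text{if }\alpha\beta\ge4\sigma .\end{cases}
\]
Then \eqref{eq:lm} holds at every point of the connected set
\[
\Gamma=\{(\lambda,\alpha\beta):0<\lambda\le1\}\cup\{(1,m):m_*<m\le\alpha\beta\}.
\]
The profile $\lambda c_m^{-2}$ depends continuously on $(\lambda,m)\in\Gamma$ in the $C^2$ norm. Its values at $t=0$ and $t=1$ are at most $\beta^{-2}$ and $\alpha^{-2}$. By Lemma \ref{lem:improve}, each point of $\Gamma$ has a neighbourhood on which $\cE_{\lambda c_m^{-2}r^2}(u)$ is either always finite or always infinite. It is finite for small $\lambda$, by \eqref{eq:somegauss}. Hence it is finite on all of $\Gamma$, and in particular
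\begin{equation}\label{eq:all}
\cE_{c_m^{-2}r^2}(u)<\infty\qquad\text{for }m_*<m\le\alpha\beta .
\end{equation}

\subsection{Conclusion of the proof}\label{sec:end}
It remains to make \eqref{eq:all} quantitative. Denote by $I_0$ the square of the left side of \eqref{eq:decay}. Fix $m\in(m_*,\alpha\beta]$, and take $\lambda<1$ so close to $1$ that \eqref{eq:lm} holds. Let $c=c_m$ and $\varphi=\lambda c^{-2}r^2$. By \eqref{eq:all} and Remark \ref{rem:adm}, $u$ is $\varphi$-admissible. From \eqref{eq:Q}, \eqref{eq:K} and \eqref{eq:pinney},
\begin{equation}\label{eq:Qfinal}
\begin{split}
Q(h)&\ge\frac{8\lambda}{c^2}\|\cD h\|^2+\frac{2\lambda}{c^6}\Big(16\lambda^2-\frac{\alpha^2\beta^2-m^2}{\sigma^2}\Big)\|rh\|^2-\frac{2\lambda M}{c^2}\|h\|^2\\
&\ge\frac{8\lambda}{c^2}\|\cD h\|^2-\frac{2M}{c^2}\|h\|^2 .
\end{split}
\end{equation}
Apply Lemma \ref{lem:log}, use $c_m\le c_{\alpha\beta}$, and let $\lambda\to1$. We obtain
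\begin{equation}\label{eq:uniform}
\sup_t\big\|e^{r^2/c_m(t)^2}u(t)\big\|^2\le I_0\exp\Big(C+C\int_0^1c_m^{-2}\Big),
\end{equation}
where $C$ depends only on $\alpha,\beta,\kappa,M,\|V\|_\infty$.

\smallskip
\noindent\textbf{Case 1: $\alpha\beta\ge4\sigma$.} As $m\downarrow m_*$, the functions $c_m$ converge smoothly to $a^{-1/2}>0$. So \eqref{eq:uniform} and Fatou's lemma bound the first term of \eqref{eq:estimate}.

For the second term, \eqref{eq:Qfinal} allows us to apply Lemma \ref{lem:linear} with $U=V$, $F=0$, $p=8\lambda c^{-2}$ and $q=2Mc^{-2}+16\|V\|_\infty^2$. Together with \eqref{eq:uniform} this gives
\[
\int_\Omega t(1-t)\big|\cD(e^\varphi u)\big|^2\le CI_0,
\]
uniformly as $\lambda\to1$ and $m\downarrow m_*$. By Fatou's lemma the bound holds for $c=a^{-1/2}$ and $\varphi=ar^2$. In that case $\dot a/(8a)=-k/4$, and so
\[
\big|\cD(e^{ar^2}u)\big|=\Big|\big(\nabla_A+\tfrac i2\Psi\big)\big(e^{(a+\frac{i\dot a}{8a})r^2}u\big)\Big| .
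\]
This proves \eqref{eq:estimate}.

\smallskip
\noindent\textbf{Case 2: $\alpha\beta<4\sigma$.} Now we may take $m=-\alpha\beta+\eps$ with $\eps>0$ arbitrarily small. Then
\[
\sigma^2c_m(t)^2=\big(\beta y(1-t)-\alpha y(t)\big)^2+2\eps\,y(t)y(1-t).
\]
The quotient $y(t)/y(1-t)$ increases from $0$ to $+\infty$ on $[0,1)$, with derivative $\sigma/y(1-t)^2$. So $\beta y(1-t)-\alpha y(t)$ has exactly one zero $t_*$ in $[0,1]$. This zero is simple and lies in $(0,1)$. For small $\eps$ it follows that
\[
c_m(t_*)^2\le C\eps,\qquad c_m(t)^2\ge C^{-1}\big((t-t_*)^2+\eps\big),\qquad\int_0^1c_m^{-2}\le C\eps^{-1/2}.
\]
Hence \eqref{eq:uniform} gives, for every $R>0$,
\[
\int_{|x|>R}|u(x,t_*)|^2\,dx\le I_0\exp\Big(\frac C{\sqrt\eps}-\frac{R^2}{C\eps}\Big).
\]
Letting $\eps\to0$ we get $u(t_*)=0$.

Finally, $u$ is admissible for the weight $\varphi=0$. So \eqref{eq:v1} and \eqref{eq:cutoff} give $\big|\partial_t\|u\|^2\big|\le2\|V\|_\infty\|u\|^2$, and therefore $u\equiv0$. \qed

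\end{document}
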